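\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\def\m#1{\boldsymbol{#1}}
\def\norm#1{\left\|#1\right\|}
\def\inp#1{\left\langle#1\right\rangle}
\def\bC{\mathbb{C}}
\def\bR{\mathbb{R}}
\def\cE{\mathcal{E}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cS{\mathcal{S}}
\def\cX{\mathcal{X}}
\def\im{\operatorname{Im}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}

\title{Maximum Likelihood Off-Grid Frequency Estimation and Hankel Low-Rank Approximation Are NP-Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Off-grid sparse methods for direction of arrival and frequency estimation are substitutes for one nonconvex problem: fit $k$ sinusoids with arbitrary frequencies to $m$ uniform samples by least squares. Its solution is the maximum likelihood estimate under white Gaussian noise. The problem is widely treated as intractable, but the hardness results for sparse approximation do not cover it, since the dictionary is fixed and only the data vary. This paper proves that it is NP-hard, already for one real snapshot. The same reduction proves NP-hardness of fitting damped exponentials and of Hankel low-rank approximation in the Frobenius norm, over the real or the complex numbers. It is NP-hard even to locate the optimal frequencies within $m^{-\gamma}$, for any fixed $\gamma>0$. Under the exponential time hypothesis, approximating the optimal value within a factor $1+1/m$ takes superpolynomial time even when each sample has $O(\log m)$ bits.
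\end{abstract}

\section{Introduction}

Estimating the frequencies of superimposed sinusoids is a basic task in spectral analysis and array processing. One observes
\begin{equation}
\m{y}=\sum_{j=1}^k s_j\m{a}(\omega_j)+\m{e},\qquad a_l(\omega)=e^{i\left(l-\frac{m+1}{2}\right)\omega},\quad l=1,\dots,m, \label{eq:model}
\end{equation}
where the amplitudes $s_j$ and the frequencies $\omega_j$ are unknown and $\m{e}$ is noise. Under white Gaussian noise, the maximum likelihood (ML) estimate is the least-squares fit of this model \cite{rife}. It is usually sought by local iterations \cite{bresler,ziskind}, which may miss the optimum, or by a search whose cost is exponential in $k$.

Much work has gone into avoiding this search. Yang, Zhang and Xie \cite{yang} linearize $\m{a}(\omega)$ around a grid and regard the off-grid offsets as a structured perturbation of the sensing matrix. They prove stable recovery under a restricted isometry condition. Their program is nonconvex, and their alternating algorithm is shown to approach stationary points. Gridless convex programs \cite{candes,tang} and subspace methods \cite{moitra} have guarantees when the frequencies are separated and the noise is small. Chen \emph{et al.} \cite{chen} remove the separation assumption by allowing a larger output model. Recently, Cai \emph{et al.} \cite{cai} have reduced the time for that task to nearly linear in $k$, while their algorithm that returns only $k$ frequencies takes time $\widetilde O(k)^{O(k)}$. These results leave open whether the ML estimate itself can be computed efficiently.

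The same question arises for damped exponentials, where the problem is known as noisy realization, Hankel structured total least squares or Hankel low-rank approximation \cite{demoor,markovsky}. The number of its critical points grows exponentially with the rank \cite{ottaviani,gillard}, but such a count does not bound the running time of algorithms. NP-hardness is known for sparse approximation in a general dictionary \cite{natarajan}, robust nonsingularity of interval matrices \cite{poljak}, weighted low-rank approximation \cite{gillis} and decoding of Reed--Solomon codes \cite{guruswami}. These reductions are free to choose a general matrix, a set of weights or a set of evaluation points. In (\ref{eq:model}) only $\m{y}$ can be chosen. To our knowledge, no hardness result has been published for this model or for the unweighted Hankel problem.

This paper proves that both problems are NP-hard. One reduction covers real and complex data, with or without damping. It also shows that a very coarse approximation of the ML frequencies is NP-hard to find. A second reduction gives a superpolynomial lower bound for data of short word length.

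Throughout, vectors and matrices are in boldface and $i=\sqrt{-1}$. We write $\norm{\cdot}_2$ and $\norm{\cdot}_{\rm F}$ for the Euclidean and Frobenius norms, and a bar for complex conjugation. The symbol $1[\cdot]$ is the indicator of a statement, and $v\sim v'$ means that two vertices of a graph are adjacent.

Section \ref{sec:prelim} collects definitions and tools. Section \ref{sec:main} states and discusses the main results. Section \ref{sec:reduction} describes the reductions, and Section \ref{sec:conclusion} concludes. The proofs are in the Appendices.

\section{Preliminary Results}\label{sec:prelim}

\subsection{Definitions}

For $\m{x}\in\bC^m$ and $m=p+q-1$, let $\m{H}_p(\m{x})$ be the $p\times q$ Hankel matrix with entries $x_{l+l'-1}$. In particular, $\norm{\m{H}_1(\m{x})}_{\rm F}=\norm{\m{x}}_2$.

\begin{defi}
For $k<m$, let
\[
\cS_k=\Big\{\sum_{j=1}^k s_j\m{a}(\omega_j):\ s_j\in\bC,\ \omega_j\in\bR\Big\},\qquad
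\cX_k=\big\{\m{x}\in\bC^m:\ \operatorname{rank}\m{H}_{k+1}(\m{x})\le k\big\}.
\]
A \emph{$k$-term exponential sum} is a linear combination of at most $k$ vectors $(\zeta^l)_{l=1}^m$ with distinct nonzero \emph{nodes} $\zeta\in\bC$.
\end{defi}

\begin{rem}\label{rem:dense}
The $k$-term exponential sums contain $\cS_k$ and form a dense subset of $\cX_k$. Indeed, $\m{x}\in\cX_k$ if and only if $\sum_{d=0}^k b_dx_{l+d}=0$ for some $\m{b}\ne\m{0}$ and all $1\le l\le m-k$. These equations are independent for every $\m{b}\neq\m{0}$, so their $k$-dimensional solution space depends continuously on $\m{b}$. It is spanned by exponentials whenever $\sum_d b_dz^d$ has $k$ distinct nonzero roots.
\end{rem}

\subsection{Hard Problems Used in the Reductions}

MAX-CUT asks whether the vertices of a simple graph can be split into two classes with at least a given number of edges between them. It is NP-complete \cite{garey}. The exponential time hypothesis (ETH) \cite{impagliazzo} asserts that, for some $c>0$, 3-SAT with $N$ variables cannot be decided in time $O(2^{cN})$.

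\subsection{Polynomials on a Uniform Grid}

Markov's inequality \cite{borwein} states that a real polynomial $f$ of degree at most $Q$ satisfies $\max|f'|\le(2Q^2/L)\max|f|$ on any interval of length $L$.

Let $Q\ge2$ and $K\ge10Q^2$. Let $\phi_0,\dots,\phi_{K-1}$ be the orthonormal polynomials, with positive leading coefficients, for the counting measure on $\{0,\dots,K-1\}$. Let $\m{\Pi}$ be the orthogonal projector of $\bR^K$ onto the polynomials of degree less than $Q$. The next lemma follows from Markov's inequality and the Christoffel--Darboux formula; see Appendix A.

\begin{lem}\label{lem:poly}~
\begin{itemize}
\item[(a)] If a real polynomial $f$ of degree at most $Q$ satisfies $|f|\le1$ on $\{0,\dots,K-1\}$, then $|f^{(d)}|\le\frac54\,5^{-d}$ on $[-1,K]$ for all $d\geq0$.
\item[(b)] Every nonconstant $\m{\sigma}\in\{\pm1\}^K$ satisfies $\norm{\m{\sigma}-\m{\Pi\sigma}}_2\ge1/2$.
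\item[(c)] There are $e_0,\dots,e_{K-1}\in\bC$ with $K^{-2}\le|e_\nu|\le K^{1/2}$ such that
\[
\im(e_\nu\overline{e_{\nu'}})=-(\nu-\nu')\Pi_{\nu\nu'},\qquad \sum_\nu e_\nu\phi_d(\nu)=0\quad(d\le Q-2).
\]
\end{itemize}
\end{lem}

\section{Hardness of Off-Grid Least Squares}\label{sec:main}

\subsection{Problem Description}

The input consists of $k$ and the $m$ samples of $\m{y}$, each written out with rational real and imaginary parts. We consider ML estimation and Hankel low-rank approximation (HLRA):
\[
\text{(ML)}\quad\inf_{\m{x}\in\cS_k}\norm{\m{y}-\m{x}}_2^2,\qquad\qquad
\text{(HLRA)}\quad\min_{\m{x}\in\cX_k}\norm{\m{H}_{k+1}(\m{y})-\m{H}_{k+1}(\m{x})}_{\rm F}^2 .
\]
Both costs have the form $\norm{\m{H}_p(\m{y}-\m{x})}_{\rm F}^2$, with $p=1$ and $p=k+1$ respectively.

\subsection{Main Results}

Fix any rational $\gamma\in(0,1/4]$. Theorems \ref{thm:np} and \ref{thm:locate} are proved in Appendix D, and Theorem \ref{thm:eth} in Appendix E.

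\begin{thm}\label{thm:np}
Let either $p=1$ or $p=k+1$. Given $\m{y}\in\mathbb{Q}^m$, $k\le m^\gamma$ and $r\in\mathbb{Q}$, it is NP-hard to distinguish between the following cases:
\begin{itemize}
\item[(a)] some $\m{x}\in\cS_k\cap\bR^m$ satisfies $\norm{\m{H}_p(\m{y}-\m{x})}_{\rm F}^2<r$;
\item[(b)] every $\m{x}\in\cX_k$ satisfies $\norm{\m{H}_p(\m{y}-\m{x})}_{\rm F}^2>r$.
\end{itemize}
In particular, (ML) and (HLRA) are NP-hard over both $\bR$ and $\bC$.
\end{thm}

\begin{thm}\label{thm:locate}
Consider the instances of (ML) in which $k\le m^\gamma$, the infimum is attained, and every minimizer has $k$ frequencies at mutual distance at least $3m^{-\gamma}$. Unless ${\rm P}={\rm NP}$, no polynomial-time algorithm finds the frequencies of a minimizer to within $m^{-\gamma}$ on all these instances.
\end{thm}

\begin{thm}\label{thm:eth}
Assume ETH. There is $c>0$ such that no algorithm with running time $m^{c\log m/(\log\log m)^2}$ approximates the optimal value of (ML), or of (HLRA), within a factor $1+1/m$. This holds for complex data with $O(\log m)$ bits per sample.
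\end{thm}

\subsection{Interpretation of the Results}

Case (a) of Theorem \ref{thm:np} uses the smallest natural model class, and case (b) uses the largest. Least-squares fitting is therefore NP-hard for every class between $\cS_k\cap\bR^m$ and $\cX_k$.

Theorem \ref{thm:locate} shows that the difficulty does not come from limited resolution. The beamwidth is $2\pi/m$, so both the separation and the permitted error are of the order of $m^{1-\gamma}$ beamwidths. The hard step is to decide which $k$ of many well resolved spectral peaks to keep.

The samples in the first two theorems have polynomially many bits, and the two cases of Theorem \ref{thm:np} are separated by an exponentially small gap. Thus we do not claim strong NP-hardness. Theorem \ref{thm:eth} deals with short words and an inverse polynomial gap. Under ETH it excludes a fully polynomial approximation scheme.

\begin{rem}
These are worst-case results, and the residual in the hard instances is not small compared with the signal. They are consistent with the recovery guarantees of \cite{yang,candes,tang,moitra}, and they do not exclude approximation within a constant factor.
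\end{rem}

\subsection{Application to DOA Estimation and System Identification}

For a uniform linear array with half-wavelength spacing, a source with direction of arrival (DOA) $d_j$ has $\omega_j=\pi\cos d_j$. Deterministic ML DOA estimation is therefore NP-hard for one snapshot. Repeating the snapshot gives the same conclusion for several snapshots. Unless ${\rm P}={\rm NP}$, no polynomial-time refinement of the off-grid model of \cite{yang} can return the ML estimate on all data.

The impulse responses $(\m{c}^T\m{A}^{l-1}\m{b})_{l=1}^m$ of real linear systems of order $k$ form a class between $\cS_k\cap\bR^m$ and $\cX_k$. Hence least-squares output-error identification of a single-input single-output system from a finite record is NP-hard, even for an impulse input.

\section{The Reductions}\label{sec:reduction}

\subsection{From Continuous Frequencies to a Discrete Selection}

Each reduction has a large integer size parameter $\Theta$. We write $O^*(X)$ for a quantity of modulus at most $\Theta^CX$, where $C$ is an absolute constant. Set
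\[
q=\Theta^{C_0},\qquad m=p+q-1,\qquad W=q^{-\gamma/2},\qquad \mu=\frac{2}{qW}\le2W^7 .
\]
The integer constant $C_0$ is chosen last. We may therefore take every $O^*(W^{1/2})$ term below to be smaller than any prescribed fixed power of $1/\Theta$.

We use the inner product $\inp{\m{x},\m{x}'}=(pq)^{-1}\operatorname{tr}\big(\m{H}_p(\m{x}')^H\m{H}_p(\m{x})\big)$ and its norm $\norm{\cdot}$. Summing two geometric series gives
\begin{equation}
\inp{\m{a}(W\xi),\m{a}(W\xi')}=\mu\sin\Big(\frac{\xi-\xi'}{\mu}\Big)G(\xi-\xi'), \label{eq:kernel}
\end{equation}
for real $\xi'$ and real or complex $\xi$, where
\[
G(\xi)=\frac{g(W\xi)}{\xi},\qquad g(\omega)=\frac{\sin(p\omega/2)}{p\omega/2}\Big(\frac{\omega/2}{\sin(\omega/2)}\Big)^2 .
\]
On the disc $|\omega|\le1/p$, the function $g$ is even, analytic and bounded by $2$, and $g(0)=1$. So $G$ is odd, $G(\xi)-1/\xi$ is analytic, and the maximum principle gives
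\begin{equation}
|G(\xi)-1/\xi|\le3pW\qquad\text{for }\xi\in\bC,\ |\xi|\le1/(pW). \label{eq:G}
\end{equation}

A system of \emph{sites} consists of reals $\xi_1,\dots,\xi_M\in[-\Theta,\Theta]$ at mutual distance at least $1/\Theta$, where $k\le M\le\Theta$. The \emph{phase} of site $j$ is $E_j=e^{i\xi_j/\mu}$. Any phase can be obtained by moving the site by $O(\mu)$. Put
\begin{equation}
\m{a}_j=\m{a}(W\xi_j),\qquad \dot{\m{a}}_j=q^{-1}\m{a}'(W\xi_j),\qquad
J_{jj'}=\frac{\inp{\m{a}_j,\m{a}_{j'}}}{\mu}=\im(E_j\overline{E_{j'}})\,G(\xi_j-\xi_{j'}). \label{eq:J}
\end{equation}
Up to scaling, $\m{a}_j$ and $\dot{\m{a}}_j$ are the column pairs of the off-grid model in \cite{yang}. By (\ref{eq:kernel}),
\begin{equation}
\inp{\m{a}(W\xi_j+t/q),\m{a}_{j'}}=O^*(\mu)\qquad(j\ne j',\ t\in\bC,\ |t|\le1). \label{eq:cross}
\end{equation}
By Cauchy's estimate, the first two derivatives at $t=0$ obey the same bound. Moreover, $\norm{\m{a}_j}=1$, $\inp{\m{a}_j,\dot{\m{a}}_j}=0$ and $\norm{\dot{\m{a}}_j}^2=(p^2+q^2-2)/(12q^2)$. Hence the Gram matrix of all the $\m{a}_j,\dot{\m{a}}_j$ is real and lies within $O^*(\mu)$ of a diagonal matrix with entries in $[1/13,1]$.

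We can therefore specify a unique $\m{y}$ in the real span of these vectors by prescribing its inner products with them. This is the type of interpolation used for dual certificates in \cite{candes}. We call such a $\m{y}$ \emph{adapted} if
\begin{equation}
\inp{\m{y},\m{a}_j}=1-\tfrac{\mu}{2}U_j\ \text{ with }\ U_j=O^*(1),\qquad \inp{\m{y},\dot{\m{a}}_j}=O^*(\mu). \label{eq:adapted}
\end{equation}
Then $\|\m{y}-\sum_j\m{a}_j\|=O^*(\mu)$. For a set $S$ of $k$ sites, expanding the square gives
\begin{equation}
\Big\|\m{y}-\sum_{j\in S}\m{a}_j\Big\|^2=\norm{\m{y}}^2-k+\mu\,\cE(S),\qquad
\cE(S)=\sum_{j\in S}U_j+\sum_{\substack{j,j'\in S\\ j\ne j'}}J_{jj'} . \label{eq:energy}
\end{equation}
This cost equals $M-k+O^*(\mu)$. The next lemma, proved in Appendix B, controls all competing fits, including those with damped or clustered terms.

\begin{lem}\label{lem:global}
Let $\m{y}$ be adapted, and let $\m{x}$ be a $k$-term exponential sum with $\norm{\m{y}-\m{x}}^2\le M-k+W$. Then there is a set $S=S(\m{x})$ of $k$ sites such that
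\[
\m{x}=\sum_{j\in S}s_j\m{a}(W\xi_j+t_j/q),\qquad s_j,t_j\in\bC,\quad |s_j-1|+|t_j|=O^*(W^{1/2}).
\]
Furthermore, every $\m{x}^0=\sum_{j\in S}c_j\m{a}_j$ with $c_j=1+O^*(\mu)$ satisfies
\begin{equation}
\norm{\m{y}-\m{x}}^2\ge\norm{\m{y}-\m{x}^0}^2-O^*(\theta^2),\qquad
\theta=\max_{j\in S}\big(|\langle\m{y}-\m{x}^0,\m{a}_j\rangle|+|\langle\m{y}-\m{x}^0,\dot{\m{a}}_j\rangle|\big). \label{eq:local}
\end{equation}
\end{lem}

Taking all $c_j=1$ gives $\theta=O^*(\mu)$. With Remark \ref{rem:dense}, it follows that over either $\cS_k$ or $\cX_k$,
\begin{equation}
\inf_{\m{x}}\norm{\m{y}-\m{x}}^2=\norm{\m{y}}^2-k+\mu\min_{|S|=k}\cE(S)+O^*(\mu^2). \label{eq:coarse}
\end{equation}

\subsection{Switches With Prescribed Couplings}

The couplings $J_{jj'}$ depend on only $O(M)$ parameters, so they cannot be set equal to the entries of an adjacency matrix. We instead represent each vertex by a cluster of sites that has only two good selections, and call this cluster a \emph{switch}. The two selections are made almost indistinguishable from outside by means of vanishing moments, a device familiar from the compression of integral operators \cite{beylkin}. Their remaining, exponentially small difference is shaped to produce the required couplings. These couplings lie far below the error term in (\ref{eq:coarse}). To control that error, we choose the candidate fits first and then choose $\m{y}$ so that all of them are nearly stationary.

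Let $\Gamma$ be a graph on $\{1,\dots,n\}$, with $n$ larger than an absolute constant. To obtain real data, add a mirror copy on $\{-1,\dots,-n\}$, and let $\cN$ be the set of all $2n$ vertices. Sites are indexed by $j=(v,\nu,\sigma)$, where $v\in\cN$, $0\le\nu<K$ and $\sigma=\pm1$. Thus $M=4nK$, and we take $k=2nK$. Given real amplitudes $c_j=1+O^*(\mu)$, put
\[
\m{x}_v^\sigma=\sum_\nu c_{(v,\nu,\sigma)}\m{a}_{(v,\nu,\sigma)},\qquad
\m{d}_v=\frac{\m{x}_v^+-\m{x}_v^-}{2},\qquad
\m{x}_{\rm av}=\sum_{v\in\cN}\frac{\m{x}_v^++\m{x}_v^-}{2}.
\]
Define $\m{y}$ by the conditions
\begin{equation}
\inp{\m{y}-\m{x}_{\rm av}-\sigma\m{d}_v,\m{a}_j}=\inp{\m{y}-\m{x}_{\rm av}-\sigma\m{d}_v,\dot{\m{a}}_j}=0\qquad\text{for all }j=(v,\nu,\sigma). \label{eq:y}
\end{equation}
The coefficient of $\m{a}_j$ in $\m{x}_{\rm av}+\sigma\m{d}_v$ is $c_j$, so $\m{y}$ is adapted. For $\m{\tau}\in\{\pm1\}^{\cN}$, let $S_{\m{\tau}}$ be the set of all sites $(v,\nu,\tau_v)$. The following lemma is proved in Appendix C.

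\begin{lem}\label{lem:switch}
There are $K,\Theta=n^{O(1)}$, a number $\varepsilon\le2^{-n}$ with $\log(1/\varepsilon)=n^{O(1)}$, and sites and amplitudes as above, with the following properties.
\begin{itemize}
\item[(a)] $\norm{\m{x}_v^+}=\norm{\m{x}_v^-}$. Replacing $v$ by $-v$ negates $\xi_j$ and preserves $c_j$.
\item[(b)] If $|S|=k$ and $S$ is not of the form $S_{\m{\tau}}$, then $\cE(S)\ge\max_{\m{\tau}}\cE(S_{\m{\tau}})+1$.
\item[(c)] If site $j$ is outside switch $v$, then $|\inp{\m{d}_v,\m{a}_j}|+|\inp{\m{d}_v,\dot{\m{a}}_j}|=O^*(\mu\varepsilon)$.
\item[(d)] If $v\ne v'$, then $\inp{\m{d}_v,\m{d}_{v'}}=2\mu\varepsilon^2\big(1[v\sim v']+O(n^{-3})\big)$.
\end{itemize}
The sites and amplitudes can be computed to $b$ bits in time polynomial in $n$ and $b$.
\end{lem}

By (d), an edge affects the cost at order $\mu\varepsilon^2$. By (c) and (\ref{eq:local}), further optimization of frequencies, dampings and amplitudes gains only $O^*(\mu^2\varepsilon^2)$. This extra factor $\mu$ is the reason why polynomially many samples suffice.

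\section{Conclusion}\label{sec:conclusion}

We have shown that least-squares fitting of sinusoids or damped exponentials to uniform samples is NP-hard, and so is Hankel low-rank approximation. Even coarse localization of the ML frequencies is NP-hard. Under ETH, superpolynomial time is also needed for data of logarithmic word length. The Hankel matrices in our reductions have far fewer rows than columns, and the square case is not addressed. It would also be interesting to know whether a computational barrier exists when the residual is random noise.

\section*{Appendix A\\Proof of Lemma \ref{lem:poly}}

(a) On $[-1,K]$, Markov's inequality gives $\max|f'|\le\frac15\max|f|$. Every point of this interval is within distance $1$ of the grid, so $\max|f|\le1+\frac15\max|f|$. Thus $\max|f|\le5/4$, and iteration gives the claim.

(b) Suppose that the distance is less than $1/2$. The polynomial $\m{\Pi\sigma}$ is then bounded by $3/2$ on the grid, and it changes by more than $1$ between two adjacent grid points. By (a), its derivative is at most $3/8$ in modulus, a contradiction.

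(c) Let $\kappa=\sum_\nu\nu\,\phi_{Q-1}(\nu)\phi_Q(\nu)\in(0,K]$ and $e_\nu=\sqrt\kappa\,(\phi_Q(\nu)+i\phi_{Q-1}(\nu))$. The Christoffel--Darboux formula \cite{szego} reads
\[
(\nu-\nu')\Pi_{\nu\nu'}=\kappa\big(\phi_Q(\nu)\phi_{Q-1}(\nu')-\phi_{Q-1}(\nu)\phi_Q(\nu')\big).
\]
This is the first identity, and the second follows from orthogonality. The matrix $(\phi_d(\nu))$ is orthogonal, so $|e_\nu|\le\sqrt K$. Finally, the confluent formula and (a) give
\[
1/K\le\Pi_{\nu\nu}=\kappa\,(\phi_Q'\phi_{Q-1}-\phi_{Q-1}'\phi_Q)(\nu)\le\sqrt K\,|e_\nu| .
\]

\section*{Appendix B\\Proof of Lemma \ref{lem:global}}

We begin with a near-orthogonality estimate. Estimates of this kind for real frequencies appear in \cite{chen,cai}. Here the nodes are complex.

\begin{lem}\label{lem:far}
Let $\omega\in\bR$ and $0<\Delta\le1$. If every node of a $k$-term exponential sum $\m{x}$ is at distance at least $\Delta$ from $e^{i\omega}$, then
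\[
|\inp{\m{x},\m{a}(\omega)}|=O\big((p+k^3/\Delta)\,q^{-1/2}\big)\norm{\m{x}}.
\]
\end{lem}

\begin{IEEEproof}
By modulation we may assume that $\omega=0$. Put $\rho=1-\Delta/(2k)$ and $L=\lceil2k^2/\Delta\rceil$, so that $\rho^L\le e^{-k}$. For $|\zeta|\le1$ with $|1-\zeta|\ge\Delta/2$, let
\[
b(z)=(z-\zeta)\sum_{d<L}(\rho\bar\zeta z)^d .
\]
For $|z|=1$ and $u=\bar\zeta z$, we have $|b(z)|=|1-u|\,|1-(\rho u)^L|/|1-\rho u|$. Since $\operatorname{Re}(1-u)\ge0$, we have $\rho|1-u|\le|1-\rho u|$. At $z=1$ we also have $|1-\rho u|\le(1+1/k)|1-u|$. Therefore $|b(z)/b(1)|\le1+O(1/k)$ on the unit circle. For a node with $|\zeta|>1$, apply this construction to $1/\zeta$, which satisfies $|1-1/\zeta|\ge\Delta/2$, and use $z^Lb(1/z)$.

The product of these normalized factors is a polynomial $B(z)=\sum_{d=0}^{\ell}B_dz^d$ with $\ell=kL$. It vanishes at all nodes, satisfies $B(1)=1$, and is $O(1)$ on the unit circle. By Parseval's identity, $\sum_d|B_d|=O(\sqrt\ell)$.

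We may assume that $p+2\ell\le q$, since the lemma is otherwise trivial. Sum the identities $\sum_dB_dx_{l+d}=0$ over $p\le l\le q-\ell$. This gives $\sum_lf_lx_l=0$, where $f$ is supported on $[p,q]$, $|f_l|=O(\sqrt\ell)$, and $f_l=1$ for all but at most $2(p+\ell)$ indices.

The inner product has the form $\inp{\m{x},\m{x}'}=\sum_lw_lx_l\overline{x'_l}$, where $w_l\le1/q$ with equality on $[p,q]$. Hence $\inp{\m{x},\m{a}(0)}=\sum_lw_l(1-f_l)x_l$, and the Cauchy--Schwarz inequality finishes the proof.
\end{IEEEproof}

\emph{Step 1: the nodes lie near $k$ distinct sites.} Note that $\norm{\m{x}}=O^*(1)$. Let $S$ consist of the sites $j$ for which some node is within $W^2$ of $e^{iW\xi_j}$. These points of the circle are at least $W/(2\Theta)$ apart, so $|S|\le k$. For $j\notin S$, Lemma \ref{lem:far} and $q^{-1/2}\le W^4$ give $\inp{\m{y}-\m{x},\m{a}_j}=1+O^*(W)$. The $\m{a}_j$ are orthonormal up to $O^*(\mu)$, and therefore
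\[
\norm{\m{y}-\m{x}}^2\ge M-|S|-O^*(W).
\]
This forces $|S|=k$. Hence $\m{x}=\sum_{j\in S}\m{u}_j$, where $\m{u}_j=s_j\m{a}(W\xi_j+t_j/q)$ and $|t_j|\le2qW^2$.

\emph{Step 2: the parameters are close to those of the sites.} The Hankel matrix of a single exponential has rank one. The normalized correlation of two exponentials thus factors into a correlation of length $p$ and one of length $q$, and it is bounded in modulus by the latter.

Let $\zeta,\zeta'$ be within $W^2$ of $e^{iW\xi_j},e^{iW\xi_{j'}}$ respectively, with $j\neq j'$. Then
\[
\Big|\sum_{l=0}^{q-1}(\zeta\overline{\zeta'})^l\Big|\le\frac{1+|\zeta\zeta'|^q}{|1-\zeta\overline{\zeta'}|},\qquad
\sum_{l=0}^{q-1}|\zeta|^{2l}\ge c\,W^{-2}\max(1,|\zeta|^{2q})
\]
for an absolute constant $c>0$. The second bound follows by keeping the $\lfloor W^{-2}\rfloor$ largest terms. So the normalized correlation is $O^*(W)$. It follows that $\norm{\m{u}_j}=O^*(1)$ and
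\[
\norm{\m{y}-\m{x}}^2=M-k+\sum_{j\in S}\norm{\m{a}_j-\m{u}_j}^2+O^*(W).
\]
Consequently $\norm{\m{a}_j-\m{u}_j}^2=O^*(W)$.

By summing geometric series, the squared length-$q$ correlation of $\m{a}_j$ and $\m{u}_j$ equals $(1+O(W^2))\chi(t_j)$, where
\[
\chi(t)=\Big|\int_0^1e^{itu}\,du\Big|^2\Big/\int_0^1|e^{itu}|^2\,du .
\]
This function is less than $1$ for $t\ne0$, tends to $0$ as $|t|\to\infty$ in $\bC$, and equals $1-|t|^2/12+o(|t|^2)$ near $0$. Thus $1-\chi(t)\ge c'\min(1,|t|^2)$ for an absolute constant $c'>0$. We conclude that $t_j=O^*(W^{1/2})$, and then that $s_j=1+O^*(W^{1/2})$.

\emph{Step 3: the local estimate.} Let $\delta=\max_{j\in S}\max(|s_j-c_j|,|t_j|)$, which is $O^*(W^{1/2})$. Taylor expansion gives, in norm,
\[
\m{x}-\m{x}^0=\sum_{j\in S}\big[(s_j-c_j)\m{a}_j+s_jt_j\dot{\m{a}}_j\big]+O^*(\delta^2).
\]
The Gram matrix estimate then yields $\norm{\m{x}-\m{x}^0}^2\ge\delta^2/20$.

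For $j\in S$, consider the entire function $f_j(t)=\inp{\m{a}(W\xi_j+t/q),\m{y}-\m{x}^0}$. The vector $\m{y}-\m{x}^0$ is within $O^*(\mu)$ of $\sum_{j'\notin S}\m{a}_{j'}$, so (\ref{eq:cross}) gives $f_j=O^*(\mu)$ on the unit disc. Also $|f_j(0)|+|f_j'(0)|\le\theta$. Hence
\[
\inp{\m{x}-\m{x}^0,\m{y}-\m{x}^0}=\sum_{j\in S}\big[s_jf_j(t_j)-c_jf_j(0)\big]=O^*(\theta\delta+\mu\delta^2).
\]
It follows that
\[
\norm{\m{y}-\m{x}}^2-\norm{\m{y}-\m{x}^0}^2\ge\delta^2/40-O^*(\theta\delta)\ge-O^*(\theta^2).
\]

\section*{Appendix C\\Proof of Lemma \ref{lem:switch}}

Set
\[
D=2n^5+1,\quad Q=D^3,\quad K=10Q^2,\quad h=K^{-10},\quad \Theta=h^{-3},\quad \varepsilon=2^{-D^2}.
\]

\emph{Step 1: the target moments.} For $v\in\cN$, define the real polynomial
\[
V_v(w)=\sum_{v'\sim v}(v'-v)\,w\,\Big[1-\frac19\Big(w-\frac1{v'-v}\Big)^2\Big]^{n^5}=\sum_{d=0}^{D-1}V_{v,d}\,w^{d+1}.
\]
It satisfies $V_{-v}(w)=V_v(-w)$, and $|V_v|\le2n^2$ on $[-2,2]$. For fixed $v$, the points $1/(v'-v)$ with $v'\in\cN\setminus\{v\}$ are at least $1/(4n^2)$ apart. This fact and Markov's inequality give, respectively,
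\begin{equation}
V_v\Big(\frac1{v'-v}\Big)=1[v\sim v']+O(n^2e^{-n/144}),\qquad |V_{v,d}|\le2n^2D^{2d+2}. \label{eq:V}
\end{equation}
For a function $f$ analytic near the origin, define the functionals
\[
\cL_vf=\sum_{d<D}V_{v,d}\frac{f^{(d)}(0)}{d!},\qquad
\cM_vf=\frac12\sum_{j=(v,\nu,\sigma)}\sigma\,c_jE_j\,f(\xi_j-v),
\]
where the last sum is over $\nu$ and $\sigma$. With $\varepsilon_v=\varepsilon\operatorname{sign}(v)$, we shall arrange that
\begin{equation}
\cM_vf=\varepsilon_v\big(\cL_vf+if(0)\big)\qquad\text{for all polynomials $f$ of degree at most }Q-2. \label{eq:moments}
\end{equation}
It suffices to treat $v>0$ and to define switch $-v$ by reflection, as in (a). Indeed, reflection gives $\cM_{-v}(u^d)=(-1)^d\,\overline{\cM_v(u^d)}$, while $V_{-v,d}=(-1)^{d+1}V_{v,d}$. Reflection also preserves the couplings within a switch.

\emph{Step 2: sites and amplitudes.} Fix $v>0$. For $0<|z|<1$, put
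\[
z^\perp=-i\,\frac{z}{|z|}\sqrt{1-|z|^2}.
\]
Then $|z^\perp\pm z|=1$ and
\begin{equation}
\im\big((z^\perp+z)\overline{(z^\perp-z)}\big)=2|z|\sqrt{1-|z|^2}. \label{eq:repel}
\end{equation}
Let $\m{t}=(t_0,\dots,t_{Q-2})$ range over the complex polydisc $\norm{\m{t}}_\infty\le h$. Using Lemma \ref{lem:poly}(c), set
\[
z^0_\nu=e_\nu/K,\qquad z_\nu=z_\nu^0+\sum_{d\le Q-2}t_d\phi_d(\nu),\qquad E_{(v,\nu,\sigma)}=z_\nu^\perp+\sigma z_\nu .
\]
We have $K^{-3}/2\le|z_\nu|\le1/2$, so the phases are $O(K^4)$-Lipschitz in $\m{t}$.

For $j=(v,\nu,\sigma)$, fix $\xi_j^0\in2\pi\mu\mathbb{Z}$ within $2\pi\mu$ of $v+h\nu+\sigma h^3$. Put $\xi_j=\xi_j^0+\mu\arg E_j$, with a branch of the argument that is continuous in $\m{t}$ and bounded by $4$. These sites have the prescribed phases and are at least $h^3$ apart.

For $\nu\ne\nu'$, define the following numbers, which do not depend on $\m{t}$ or $v$:
\[
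A_{\nu\nu'}=\frac{\im\big((z_\nu^0)^\perp\overline{(z_{\nu'}^0)^\perp}\big)}{\nu-\nu'},\qquad
B_{\nu\nu'}=\frac{\im\big(z_\nu^0\,\overline{(z_{\nu'}^0)^\perp}\big)}{\nu-\nu'},\qquad
b_\nu=\sum_{\nu'\ne\nu}B_{\nu'\nu}.
\]
Take $c_{(v,\nu,\sigma)}=\lambda_\sigma(1-\sigma\mu b_\nu/h)$, where $\lambda_\sigma>0$ is chosen so that $\norm{\m{x}_v^\sigma}^2=K$. This gives (a). By (\ref{eq:J}), both $c_j-1$ and its Lipschitz constant in $\m{t}$ are $O^*(\mu)$.

We now choose $\m{t}$. Let $f_d(u)=\phi_d(u/h)$ for $d\le Q-2$. Since $\frac12\sum_\sigma\sigma E_{(v,\nu,\sigma)}=z_\nu$ and $\sum_\nu z_\nu\phi_d(\nu)=t_d$, we have
\[
\cM_vf_d=t_d+R_d(\m{t}),\qquad
R_d(\m{t})=\frac12\sum_{j=(v,\nu,\sigma)}\sigma E_j\Big[c_j\phi_d\Big(\frac{\xi_j-v}{h}\Big)-\phi_d(\nu)\Big].
\]
By Lemma \ref{lem:poly}(a), each bracket is $O(h^2)$ and has Lipschitz constant $O^*(\mu)$. So $R_d=O(Kh^2)$, with Lipschitz constant $O(K^5h^2)$. The same lemma and (\ref{eq:V}) bound the target values $t_d^*=\varepsilon(\cL_vf_d+if_d(0))$ by $\varepsilon\,2^{O(D\log n)}\le h^2$.

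Thus $\m{t}\mapsto\m{t}^*-\m{R}(\m{t})$ is a contraction of the polydisc, with constant below $1/2$. Its fixed point satisfies (\ref{eq:moments}). The $\phi_d$ are obtained by rational arithmetic and square roots, the map is built from elementary functions, and the iteration converges geometrically. The claim about computation follows.

\emph{Step 3: proof of (b).} The phases differ from their values at $\m{t}=\m{0}$ by $O(K^4h)$. For $\nu\ne\nu'$, equations (\ref{eq:G}), (\ref{eq:J}) and Lemma \ref{lem:poly}(c) therefore give
\begin{equation}
J_{(v,\nu,\sigma),(v,\nu',\sigma')}=\frac1h\Big(A_{\nu\nu'}+\sigma B_{\nu\nu'}+\sigma'B_{\nu'\nu}-\frac{\sigma\sigma'\Pi_{\nu\nu'}}{K^2}\Big)+O(K^4). \label{eq:intra}
\end{equation}
Couplings between different switches are $O(1)$. By (\ref{eq:repel}), the coupling within a pair $(v,\nu,\pm1)$ is at least $K^{-3}/(4h^3)=K^{27}/4$.

Expand $\norm{\m{x}_v^\sigma}^2/\lambda_\sigma^2$ using (\ref{eq:intra}). The terms linear in $\sigma$ cancel, because $\sum_\nu b_\nu=\sum_{\nu\ne\nu'}B_{\nu\nu'}$. What remains is
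\[
K+\frac{\mu}{h}\sum_{\nu\ne\nu'}\big(A_{\nu\nu'}-\Pi_{\nu\nu'}/K^2\big)+O(\mu K^6).
\]
Hence $\lambda_\sigma=1+\mu(\beta+O(K^5))$, where $\beta=O(K/h)$ does not depend on $\sigma$ or $v$.

For $j=(v,\nu,\sigma)$, condition (\ref{eq:y}) gives
\[
\inp{\m{y},\m{a}_j}=c_j+\mu\sum_{\nu'\ne\nu}J_{j,(v,\nu',\sigma)}+O(\mu nK).
\]
The term $-\sigma\mu b_\nu/h$ in $c_j$ cancels the contribution of the terms $\sigma B_{\nu'\nu}$. Thus
\begin{equation}
U_j=\beta_\nu-\frac{2\sigma}{h}\sum_{\nu'\ne\nu}B_{\nu\nu'}+O(K^5), \label{eq:U}
\end{equation}
where $\beta_\nu=O(K/h)$ does not depend on $\sigma$ or $v$.

Apart from the positive couplings within pairs, the terms of $\cE(S)$ have total modulus $O(n^2K^{13})$. A set $S$ that contains a whole pair therefore satisfies (b). Otherwise, since there are $k$ pairs, $S$ contains exactly one site $(v,\nu,\sigma_{v\nu})$ of each. The terms linear in the signs in (\ref{eq:intra}) and (\ref{eq:U}) then cancel. Writing $\m{\sigma}_v=(\sigma_{v\nu})_\nu$, we obtain
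\[
\cE(S)=\text{const}+K^8\sum_{v\in\cN}\norm{\m{\sigma}_v-\m{\Pi}\m{\sigma}_v}_2^2+O(nK^6).
\]
The sum vanishes when $S=S_{\m{\tau}}$. For any other $S$ it is at least $1/4$, by Lemma \ref{lem:poly}(b). This proves (b).

\emph{Step 4: proof of (c) and (d).} Let $f$ be analytic and bounded by $1$ on $|u|\le1/4$. Its Taylor coefficients are at most $4^d$ in modulus, and $|\cM_v(u^d)|\le2K(Kh)^d$. So $|\cM_vf|\le2K$, and (\ref{eq:moments}) implies
\begin{equation}
\big|\cM_vf-\varepsilon_v(\cL_vf+if(0))\big|\le\sum_{d\ge Q-1}2K(4Kh)^d\le2^{-Q}\le\varepsilon^3. \label{eq:far}
\end{equation}

Define $T_v(\xi)=\cL_v[G(\xi-\cdot)]$, which is real for real $\xi$. The part $1/\xi$ of $G$ contributes exactly $V_v(1/\xi)$. By (\ref{eq:G}), (\ref{eq:V}) and Cauchy's estimate, the rest is analytic for $|\xi|\le3n+1$ and is bounded there by
\[
\sum_{d\ge0}2n^2D^{2d+2}\cdot3pW(2pW)^d=O^*(W).
\]
For real $\xi$ with $1/2\le|\xi|\le3n$, we thus have
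\begin{equation}
T_v(\xi)=V_v(1/\xi)+O^*(W),\qquad |T_v(\xi)|+|T_v'(\xi)|=O^*(1). \label{eq:T}
\end{equation}

Let $\overline{\cM}_v$ denote $\cM_v$ with conjugated weights. By (\ref{eq:kernel}),
\[
\inp{\m{d}_v,\m{a}(W\xi)}=\mu\im\big(e^{i\xi/\mu}F(\xi)\big),\qquad F(\xi)=\overline{\cM}_v[G(\xi-v-\cdot)].
\]
Equations (\ref{eq:far}) and (\ref{eq:T}) show that $F$ and $F'$ are $O^*(\varepsilon)$ for $1/2\le|\xi-v|\le3n$. Since $q^{-1}\,d/d\omega=(\mu/2)\,d/d\xi$, this proves (c).

Similarly,
\[
\inp{\m{d}_v,\m{d}_{v'}}=\mu\im\big(\overline{\cM}_v\cM_{v'}[G(v'-v+u'-u)]\big),
\]
where the two functionals act on $u$ and $u'$ respectively. Apply (\ref{eq:far}) in both variables. The term containing both $\cL_v$ and $\cL_{v'}$ is real, and so is the term containing neither. Both vanish on taking the imaginary part. As $G$ is odd, the other two terms give
\[
\inp{\m{d}_v,\m{d}_{v'}}=\mu\,\varepsilon_v\varepsilon_{v'}\big[T_v(v'-v)+T_{v'}(v-v')\big]+O^*(\mu\varepsilon^3).
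\]
Adjacent vertices have the same sign, so (d) follows from (\ref{eq:V}) and (\ref{eq:T}).

\section*{Appendix D\\Proofs of Theorems \ref{thm:np} and \ref{thm:locate}}

Let $\Gamma$ have $N_e$ edges and maximum cut size $c^*$. We may make $n$ large by adding isolated vertices. Apply Lemma \ref{lem:switch}. By part (a), conjugation permutes the conditions (\ref{eq:y}), so $\m{y}$ is real.

For $\m{\tau}\in\{\pm1\}^{\cN}$, define
\[
\m{x}^{\m{\tau}}=\sum_v\m{x}_v^{\tau_v}=\m{x}_{\rm av}+\sum_v\tau_v\m{d}_v\in\cS_k .
\]
This vector is real if $\tau_{-v}=\tau_v$ for all $v$. Let $\operatorname{cut}(\m{\tau})$ be the number of edges cut by $\m{\tau}$ in the doubled graph. Its maximum is $2c^*$, and a symmetric $\m{\tau}$ attains it.

By (\ref{eq:y}), $\inp{\m{y}-\m{x}_{\rm av},\m{x}_v^\sigma}=\sigma\inp{\m{d}_v,\m{x}_v^\sigma}$. Hence
\[
\inp{\m{y}-\m{x}_{\rm av},\m{d}_v}=\tfrac12\inp{\m{d}_v,\m{x}_v^++\m{x}_v^-}=\tfrac14\big(\norm{\m{x}_v^+}^2-\norm{\m{x}_v^-}^2\big)=0 .
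\]
Expanding the square and using part (d), we find
\begin{equation}
\norm{\m{y}-\m{x}^{\m{\tau}}}^2=R-8\mu\varepsilon^2\big(\operatorname{cut}(\m{\tau})+O(1/n)\big), \label{eq:cut}
\end{equation}
where $R=\norm{\m{y}-\m{x}_{\rm av}}^2+\sum_v\norm{\m{d}_v}^2+8\mu\varepsilon^2N_e$. All these costs equal $M-k+O^*(\mu)$.

Now let $\m{x}$ be any $k$-term exponential sum. If its cost exceeds $M-k+W$, then it exceeds every cost in (\ref{eq:cut}) by at least $W/2$. Otherwise Lemma \ref{lem:global} applies, and there are two cases.

Suppose first that $S(\m{x})=S_{\m{\tau}}$. For each $v$,
\[
\m{y}-\m{x}^{\m{\tau}}=(\m{y}-\m{x}_{\rm av}-\tau_v\m{d}_v)-\sum_{v'\ne v}\tau_{v'}\m{d}_{v'} .
\]
By (\ref{eq:y}) and part (c), the choice $\m{x}^0=\m{x}^{\m{\tau}}$ in (\ref{eq:local}) has $\theta=O^*(\mu\varepsilon)$. Therefore
\begin{equation}
\norm{\m{y}-\m{x}}^2\ge\norm{\m{y}-\m{x}^{\m{\tau}}}^2-O^*(\mu^2\varepsilon^2). \label{eq:fine}
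\end{equation}

Suppose next that $S(\m{x})$ is not of this form. Use (\ref{eq:local}) with unit amplitudes, then (\ref{eq:energy}) and part (b). For every $\m{\tau}$, this gives
\[
\norm{\m{y}-\m{x}}^2\ge\Big\|\m{y}-\sum_{j\in S_{\m{\tau}}}\m{a}_j\Big\|^2+\mu-O^*(\mu^2)\ge\norm{\m{y}-\m{x}^{\m{\tau}}}^2+\frac\mu2 .
\]
The last step is (\ref{eq:fine}) applied to $\sum_{j\in S_{\m{\tau}}}\m{a}_j$.

By Remark \ref{rem:dense}, the infima over $\cX_k$ and over $\cS_k\cap\bR^m$ both equal
\begin{equation}
R-8\mu\varepsilon^2\big(2c^*+O(1/n)\big). \label{eq:opt}
\end{equation}
Moreover, every $k$-term exponential sum whose cost is within $\mu\varepsilon^2$ of this value has $S(\m{x})=S_{\m{\tau}}$ for a maximum cut $\m{\tau}$.

We have $m=n^{O(1)}$, and $k\le m^\gamma$ when $C_0$ is large. The linear system (\ref{eq:y}) is well conditioned. In polynomial time we can therefore compute a rational vector within $\varepsilon^3$ of $\m{y}$ in each entry. This rounding changes every distance by at most $\varepsilon^3$, and it changes the near-optimal costs by $O^*(\varepsilon^3)=o(\mu\varepsilon^2)$.

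Given a cut size $c$, take a rational $r$ such that $r/(pq)$ is within $\mu\varepsilon^2$ of $R-8\mu\varepsilon^2(2c-1)$. By (\ref{eq:opt}), case (a) of Theorem \ref{thm:np} holds if $c^*\ge c$, and case (b) holds if $c^*\le c-1$. This proves Theorem \ref{thm:np}.

For Theorem \ref{thm:locate}, take $p=1$. By Lemma \ref{lem:global}, near-optimal fits of the rounded data have bounded amplitudes, so the infimum in (ML) is attained. The frequencies of every minimizer are within $1/q$ of the points $W\xi_j$, $j\in S_{\m{\tau}}$, for a maximum cut $\m{\tau}$. For large $C_0$, distinct points $W\xi_j$ are at least $W/\Theta\ge4m^{-\gamma}$ apart, so the instance meets the hypotheses of the theorem. Given the frequencies to within $m^{-\gamma}$, rounding each to the nearest $W\xi_j$ recovers $\m{\tau}$, and hence a maximum cut of $\Gamma$.

\section*{Appendix E\\Proof of Theorem \ref{thm:eth}}

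We pass through polynomial reconstruction from lists of values, a type of problem whose hardness is studied in \cite{goldreich}. The version below encodes $n^2$ Boolean variables using integers of only $O(n\log n)$ bits.

\emph{Step 1: the lists.} Consider a 3-SAT formula with $n^2$ variables $X_{b,a}$, where $0\le a,b<n$ and $n$ is large. Choose $3n$ distinct primes $\pi_{b,c}\in(n,n^2]$, for $c=1,2,3$. Replace each variable by three copies, indexed by $(\pi_{b,c},a)$, and constrain the copies to be equal. In each clause, use the $c$th copy for the $c$th literal. Every constraint now involves three indices $(\pi,a)$ with distinct primes.

Put $Q=n$, $K=n^6$ and $B=n^{13n}$. By the Chinese remainder theorem, assign each constraint to a point $\nu\in\{0,\dots,K-1\}$ with $\nu\equiv a\pmod\pi$ for its three indices. Let $L_\nu$ be the set of integers $w\in[-B,B]$ that satisfy all constraints assigned to $\nu$ when the copy $(\pi,a)$ is given the value $1[\pi\nmid w]$.

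Suppose that the formula is satisfiable. Interpolation modulo each prime, followed by the Chinese remainder theorem, gives an integer polynomial $f$ of degree less than $n$ such that $f(a)$ is congruent modulo $\pi$ to the value of the copy $(\pi,a)$. Its coefficients can be taken in $[0,n^{6n}]$. Then $w_\nu=f(\nu)$ belongs to $L_\nu$ for every $\nu$, and $\m{w}=\m{\Pi w}$.

Conversely, suppose that $w_\nu\in L_\nu$ for all $\nu$ and $\norm{\m{w}-\m{\Pi w}}_2<2^{-n}$. The $n$th differences of $\m{w}$ are integers of modulus less than $1$, so they vanish. Thus $w_\nu$ is an integer combination of the binomial coefficients $\binom{\nu}{d}$ with $d<n$. Modulo any prime $\pi>n$, it depends only on $\nu\bmod\pi$. The values $1[\pi\nmid w_a]$ then satisfy all constraints.

Hence the minimum of $\norm{\m{w}-\m{\Pi w}}_2^2$ over the lists is $0$ for a satisfiable formula, and at least $4^{-n}$ otherwise. We may assume that no list is empty, since an empty list shows that the formula is unsatisfiable.

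\emph{Step 2: the sites.} Let $\eta=B^{-10}$, $\Theta=2\eta^{-3}$ and $k=K$. With $e_\nu$ from Lemma \ref{lem:poly}(c), put $u_\nu=-ie_\nu/|e_\nu|$. For each $w\in L_\nu$, create a site $j=(\nu,w)$ with
\[
\xi_j=\nu+\eta^3w+O(\mu),\qquad E_j=u_\nu e^{i\eta|e_\nu|w}.
\]
Then $z_j=E_j-u_\nu$ satisfies $z_j=\eta we_\nu+O(\eta^2B^2K)$. Define $\m{y}$ by (\ref{eq:adapted}), with $\inp{\m{y},\dot{\m{a}}_j}=0$ and
\[
U_j=\eta^2(1-\Pi_{\nu\nu})w^2-2\sum_{\nu'\ne\nu}\frac{\im(z_j\overline{u_{\nu'}})}{\nu-\nu'} .
\]
Two sites with the same $\nu$ have coupling at least $|e_\nu|/(2\eta^2)\ge B^{19}$. All other terms of $\cE(S)$ have total modulus $O(K^2)$. So a minimizing set $S$ contains exactly one site $(\nu,w_\nu)$ for each $\nu$.

For such a set, substitute $E_j=u_\nu+z_j$ and $G(\xi_j-\xi_{j'})=1/(\nu-\nu')+O(\eta^3B)$ into (\ref{eq:J}). The terms linear in the $z_j$ are cancelled by the $U_j$, and Lemma \ref{lem:poly}(c) gives
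\[
\cE(S)=\sum_{\nu\ne\nu'}\frac{\im(u_\nu\overline{u_{\nu'}})}{\nu-\nu'}+\eta^2\norm{\m{w}-\m{\Pi w}}_2^2+O(\eta^3B^4).
\]

\emph{Step 3: the gap.} By (\ref{eq:coarse}), the optimal cost lies on one side or the other of a computable interval of length $\mu\eta^24^{-n}/2$, according to whether the formula is satisfiable. Since $\mu=2/(qW)$, this length exceeds $10M/m$ for large $C_0$. The optimal cost is at most $M$, so an approximation within a factor $1+1/m$ decides satisfiability. This remains true after rounding the samples to precision $m^{-3}$, which leaves $O(\log m)$ bits per sample.

Here $\log m$ is of order $n\log n$, and the instance is built in time $2^{O(n\log n)}$. An algorithm with the running time stated in Theorem \ref{thm:eth} would therefore decide 3-SAT with $n^2$ variables in time $2^{O(cn^2)}$. For sufficiently small $c$, this contradicts ETH.

\end{document}
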